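\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}\ }

\title{Optimal Exponents and Bases for Near-Cliques in $c$-Closed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $c$-closed if every two vertices with $c$ common neighbors are adjacent. Behera, Husi\'c, Jain, Roughgarden, and Seshadhri showed that the maximal $(d+1)$-plexes of such a graph can be enumerated in time $n^{2d}\kappa_d^c\,\mathrm{poly}(c)$, where $\kappa_d=2-2^{-\Theta(d)}$. We prove that their number is $O(n^{2d}+n^2\mu_d^c\,\mathrm{poly}(c))$ and give a corresponding algorithm. Here $\mu_d$ is the best possible base, and we show that $\mu_d=2-(1+o(1))\frac{\ln d}{2d}$. This is an asymptotic Moon--Moser theorem for plexes.

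We also prove an FPT bound, with the optimal base, for every hereditary notion of near-clique. For co-degeneracy $d$ and co-treewidth $t$ we determine the exponent of $n$, which is $2d+1$ and $t+2$ respectively. Finally, we construct $c$-closed graphs with $n^{7/4-O(1/c)}$ maximal cliques, improving the lower bound $n^{3/2}$ of Fox et al.
\end{abstract}

\section{Introduction}

Communities in a social network are dense, but they usually miss some edges. Algorithms for finding them therefore search for \emph{near-cliques}, that is, vertex sets whose non-edges form a sparse graph. An arbitrary graph can have exponentially many maximal near-cliques, so any explanation of why these algorithms work well must use some property of the input.

Fox, Roughgarden, Seshadhri, Wei, and Wein~\cite{Fox} proposed triadic closure as that property. They call a graph \emph{$c$-closed} if non-adjacent vertices have fewer than $c$ common neighbors, and they proved that enumerating maximal cliques is fixed-parameter tractable (FPT) in $c$. Behera, Husi\'c, Jain, Roughgarden, and Seshadhri~\cite{Behera} extended this to three kinds of near-cliques. Each of their bounds is a power of $n$ times an exponential in $c$. We ask: \emph{what are the correct power and the correct exponential, and for which near-cliques do such bounds hold?}

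\subsection{Main results}

The input is a $c$-closed graph on $n$ vertices. As in~\cite{Behera,Fox}, to \emph{enumerate} the maximal sets of some kind means to generate a family that contains all of them.

\begin{definition}[\cite{SF}]
A vertex set is a \emph{$(d+1)$-plex} if each of its members is non-adjacent to at most $d$ of the others.
\end{definition}

Let $\M_d(N)$ be the largest number of maximal $(d+1)$-plexes in a graph on $N$ vertices, and let $\mu_d=\lim_{N\to\infty}\M_d(N)^{1/N}$. Two values are known: $\mu_0=3^{1/3}$~\cite{MM} and $\mu_1=10^{1/5}$~\cite{Behera}. The main theorem of~\cite{Behera} enumerates maximal $(d+1)$-plexes in time $O(n^{2d}\kappa_d^c\,p(c))$, where $p$ is a polynomial and $\kappa_d=2-2^{-\Theta(d)}$. We detach the exponential from $n^{2d}$ and give it the optimal base.

\begin{theorem}\label{thm:plex}
For every fixed $d\ge1$ there is a polynomial $p$ such that a $c$-closed graph has
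\[
O\bigl(n^{2d}+n^2\mu_d^{\,c}\,p(c)\bigr)
\]
maximal $(d+1)$-plexes. After $O(n^3)$ preprocessing, they can be enumerated in time $O(cn^{2d}+n^2\mu_d^{\,c}\,p(c))$. Neither the exponent $2d$ nor the base $\mu_d$ can be lowered.
\end{theorem}

This improves on~\cite{Behera} for every $d\ge2$. In particular, the extremal number is $\Theta(n^{2d})$ throughout the range $c\le(2d-2)\log_2 n$. Our main technical result determines the base asymptotically. It concerns arbitrary graphs.

\begin{theorem}\label{thm:mu}
As $d\to\infty$,
\[
\mu_d=2-\frac{\ln d}{2d}+O\Bigl(\frac{\ln\ln d}{d}\Bigr).
\]
\end{theorem}

The best earlier upper bound we know is $\mu_d\le2-\frac1{d+2}$, a consequence of~\cite{FGLS}.

We next consider near-cliques in general. Call a class $\C$ of graphs \emph{sparse} if it is infinite, it is closed under taking induced subgraphs, and its $N$-vertex members have $o(N^2)$ edges. A \emph{co-$\C$ set} is a vertex set that induces the complement of a member of $\C$. Let $\M_\C(N)$ be the largest number of maximal co-$\C$ sets in a graph on $N$ vertices, and let $\mu_\C=\limsup_{N\to\infty}\M_\C(N)^{1/N}\le2$.

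\begin{theorem}\label{thm:general}
For every sparse class $\C$ there is a constant $a$ with the following property. For every fixed $\eps>0$, a $c$-closed graph has $O(n^a(\mu_\C+\eps)^c)$ maximal co-$\C$ sets, and they can be enumerated in time $O(n^a(2+\eps)^c)$. The base $\mu_\C$ cannot be lowered.
\end{theorem}

For co-degeneracy $d$ and co-treewidth $t$, the running times in~\cite{Behera} are $O(n^{2d+4}4^c)$ and $O(n^{t+4}4^c)$. Theorem~\ref{thm:general} improves the base in both, and the next theorem settles the exponents.

\begin{theorem}\label{thm:exponents}
Let $d,t\ge1$. In Theorem~\ref{thm:general} one can take $a=2d+1$ for the class of $d$-degenerate graphs, and $a=t+2$ for the class of graphs of treewidth at most $t$. Both exponents are optimal, already for $c=3$.
\end{theorem}

This leaves the exponent of $n$ for cliques themselves. Fox et al.\ placed it between $3/2$ and $2-2^{1-c}$ and asked for its value. We show that it is not $3/2$.

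\begin{theorem}\label{thm:cliques}
For every fixed $c\ge16$ there are $c$-closed graphs on $n$ vertices with $\Omega\bigl(n^{\frac74-\frac{9}{4(c-6)}}\bigr)$ maximal cliques.
\end{theorem}

\emph{Organization:} Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:cliques}--\ref{sec:exponents} treat cliques, plexes, sparse classes, and bounded co-degeneracy and co-treewidth, in this order. The upper bound in Theorem~\ref{thm:mu} is proved in Appendix~\ref{app:mu}.

\subsection{Discussion of results}

\head{Cliques} The earlier lower bounds~\cite{Eschen,Fox} start from a dense graph without $4$-cycles, such as the incidence graph of a projective plane. We add Baer subplanes as a third type of vertex, which places each incidence in many triangles. Two subplanes with many common points would violate closure, so we make them adjacent. A random sample of the subplanes then gives a $c$-closed graph.

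\head{$(d+1)$-plexes} We keep the three steps of~\cite{Behera}: a combinatorial bound, an FPT bound, and enumeration. The new observation in the second step is that the two large factors never occur together. If a plex involves exponentially many choices, then two vertices locate all of it up to a factor polynomial in $c$.

For the combinatorial bound, pass to the complement, where plexes become sets of maximum degree at most $d$. A typical maximal set has about $N/(2d)$ essentially different tight degree constraints, and each should reduce the count by a factor $\sqrt d$. A union bound cannot show this, since naming a tight constraint costs a factor $d$. We avoid naming them. We give the vertices random weights and use the tight constraints as a dual certificate that the given set has maximum weight. Only one set has maximum weight, so a lower bound on the probability of this event is an upper bound on the number of sets.

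This use of disjoint events is in the spirit of Lubell's proof of Sperner's theorem~\cite{Lubell}. Bounds for points on a single, unspecified facet of a polytope were obtained by other means in~\cite{Kane,OST}. Sets with few tight constraints are handled by the random-order argument of Paturi, Pudl\'ak, and Zane~\cite{PPZ}.

\head{Sparse classes} We first confine a maximal set to one of polynomially many sets of size $O(c)$. Inside such a set, any power of the number of vertices is only a polynomial in $c$. The exponent and the base can therefore be optimized separately.

\head{What remains open} We do not determine $\mu_d$ exactly for any $d\ge2$. A natural guess is $\mu_d=\max_B\binom{B}{d+1}^{1/B}$, and Theorem~\ref{thm:mu} confirms it up to $O(\ln\ln d/d)$. We do not know whether the second term in Theorem~\ref{thm:plex} needs the full factor $n^2$. For cliques, the limit of the exponent as $c\to\infty$ is now known only to lie in $[7/4,2]$.

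\subsection{Further related work}

\head{$c$-closed graphs} Koana, Komusiewicz, and Sommer~\cite{KKS} proved that the larger class of weakly $c$-closed graphs has $O(2^cn^{2d+1})$ maximal $(d+1)$-plexes. Bourla, Wang, Wei, and Zhou~\cite{Bourla} studied maximal blow-ups of a fixed graph in $c$-closed graphs, and characterized when the induced ones are polynomial in number.

\head{Counting maximal subgraphs} The branching algorithms for plexes in~\cite{Zhou,Wang} have bases of the form $2-2^{-\Theta(d)}$. Fomin, Gaspers, Lokshtanov, and Saurabh~\cite{FGLS} proved that a family of sets of size at most $k$ on $N$ elements has at most $(2-1/k)^NN^{O(1)}$ minimal hitting sets. Plexes are defined by obstructions on $d+2$ vertices, which gives $\mu_d\le2-\frac1{d+2}$. Stronger bounds of a related kind were proposed for CNF formulas of bounded width, with a view to circuit lower bounds for Majority, but Lecomte and Ramakrishnan~\cite{LR} recently ruled them out. Our proof uses the fact that a graph has only one counting constraint per vertex. For $d$-degenerate graphs, Pilipczuk and Pilipczuk~\cite{PP} proved that $\mu_\C<2$.

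\section{Preliminaries and complementary terminology}\label{sec:prelim}

We write $N(X)$ and $N[X]$ for the open and closed neighborhoods of a vertex or vertex set $X$, and we regard an edge as a set of two vertices. For an edge $e$ of $G=(V,E)$, let
\[
R(e)=V\setminus N[e].
\]
Following~\cite{Behera}, we work in the complement of the input graph, except in Section~\ref{sec:cliques}. A graph $G$ is \emph{co-$c$-closed} if $|R(e)|\le c-1$ for every edge $e$. This property passes to induced subgraphs. All the sets $R(e)$ can be computed in time $O(n^3)$, and this is the preprocessing in Theorem~\ref{thm:plex}.

A set $S$ is \emph{$d$-bounded} if $G[S]$ has maximum degree at most $d$, and it is a \emph{$\C$-set} if $G[S]\in\C$. These are the complementary forms of $(d+1)$-plexes and co-$\C$ sets. A maximal $\C$-set of $G$ that lies inside $X\subseteq V$ is also maximal in $G[X]$. Distinct maximal $\C$-sets of $G[X]$ extend to distinct maximal $\C$-sets of $G$, so $\M_\C$ is non-decreasing.

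Disjoint unions give $\M_d(N+N')\ge\M_d(N)\M_d(N')$. By Fekete's lemma the limit $\mu_d$ exists, and
\begin{equation}\label{eq:fekete}
\M_d(N)\le\mu_d^N\qquad\text{for all }N.
\end{equation}

\begin{theorem}[Fox et al.~\cite{Fox}]\label{thm:fox}
A co-$c$-closed graph has at most $3^{(c-1)/3}n^2$ maximal independent sets. Given the sets $R(e)$, they can be enumerated in time $O(3^{c/3}n^2)$.
\end{theorem}

Large independent sets produced by this algorithm are stored once and output by reference.

\begin{lemma}\label{lem:basic}
If $\C$ is sparse, then there is an $s$ such that no member of $\C$ has $K_{s,s}$ as a subgraph. Moreover, $\mu_\C\ge3^{1/3}$. In particular, $\mu_d\ge 3^{1/3}$.
\end{lemma}

\begin{proof}
If there were no such $s$, then for every $s$ the class would have a member with $2s$ vertices and at least $s^2$ edges. So $s$ exists and cliques in $\C$ have bounded size. By Ramsey's theorem, $\C$ contains all edgeless graphs.

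Let $j\ge1$ be largest such that $\C$ contains every disjoint union of copies of $K_j$. Choose $m_0$ so that the union of $m_0$ copies of $K_{j+1}$ is not in $\C$. In the union of $m$ copies of $K_{2j+1}$, there are $\binom{2j+1}{j}^m\ge3^{jm}$ sets with exactly $j$ vertices in each copy, and all are $\C$-sets. A maximal $\C$-set has more than $j$ vertices in fewer than $m_0$ copies, so it contains $O(1)$ of these sets. Hence $\mu_\C\ge3^{j/(2j+1)}\ge3^{1/3}$.
\end{proof}

\begin{example}\label{ex:lower}
Every graph on $c+1$ vertices is $c$-closed. Hence no bound $n^{O(1)}\beta^c$ holds with $\beta<\mu_\C$. As noted in~\cite{Behera}, the co-$1$-closed graph $K_{m,m}$ has $\binom md^2$ maximal $d$-bounded sets with $d$ vertices on each side. This proves the optimality claims in Theorems~\ref{thm:plex} and~\ref{thm:general}.
\end{example}

\section{Cliques}\label{sec:cliques}

In this section we construct the $c$-closed graph itself. Let $q\ge3$ be a prime, and let $\Pi$ be the projective plane over $\mathbb F_{q^2}$. A \emph{subplane} will mean a Baer subplane, that is, a projective image of the plane over $\mathbb F_q$. We use the following standard facts~\cite{Hirschfeld}.
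\begin{itemize}
\item A subplane $B$ has $q^2+q+1$ points and as many lines. Each line of $B$ contains $q+1$ points of $B$, which form a \emph{subline}. Every other line of $\Pi$ contains exactly one point of $B$. The dual statements also hold.
\item Three collinear points lie in exactly one subline. A quadrangle (four points, no three collinear) lies in exactly one subplane. There are $\Theta(q^8)$ subplanes.
\end{itemize}

Two subplanes $B,B'$ have equally many common points and common lines~\cite{BFG}. To see this, count the incidences between points of $B$ and lines of $B'$ in two ways. The total is $q^2+q+1$ plus $q$ times either quantity.

Define a graph $\Gamma$ whose vertices are the points, the lines, and the subplanes. A point is adjacent to the lines through it. A subplane is adjacent to its own points and lines. Two subplanes are adjacent if they share at least four points. The definition is self-dual by the previous paragraph. Distinct subplanes share no quadrangle, so two of them are adjacent exactly when they share a subline.

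Call a pair of vertices \emph{relevant} if it is non-adjacent or consists of a point and a subplane.

\begin{lemma}\label{lem:baer}
A non-adjacent pair in $\Gamma$ has at most $6$ common neighbors that are points or lines. A relevant pair has $O(q^4)$ common neighbors that are subplanes.
\end{lemma}

\begin{proof}
Two non-adjacent subplanes share at most three points and three lines. Every other non-adjacent pair has at most one common neighbor among the points and lines. This proves the first statement. For the second, there are three cases up to duality.

\emph{Two points, or a non-incident point and line.} The projective group is transitive on the $\Theta(q^8)$ pairs of either kind, and a subplane contains $\Theta(q^4)$ of them. So each pair lies in $O(q^4)$ subplanes.

\emph{A point $x$ and a subplane $B$.} Let $\lambda$ be a subline on a line $\ell$, let $u,v,w\in\lambda$ be distinct, and let $y\notin\ell$ be a point. A subplane containing $\lambda$ and $y$ contains $q-1$ of the $q^2-1$ points on the line $uy$ other than $u$ and $y$. Any such point forms a quadrangle with $v,w,y$. Thus $\lambda$ and $y$ lie in at most $q+1$ subplanes. There are $q^4$ choices of $y$, and a subplane containing $\lambda$ contains $q^2$ of them. So $\lambda$ lies in $O(q^3)$ subplanes.

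A common neighbor of $x$ and $B$ contains $x$ and a subline $\lambda$ of $B$. If $x$ is off the line of $\lambda$, there are $O(q^2)$ choices of $\lambda$ and $O(q)$ subplanes for each. Otherwise $x\in\lambda$, and there are at most $q+1$ choices of $\lambda$ and $O(q^3)$ subplanes for each.

\emph{Two non-adjacent subplanes.} A subplane adjacent to both contains a subline of each. These sublines are distinct, so they lie on different lines. Their union then contains a quadrangle, which determines the subplane. There are $O(q^4)$ such pairs of sublines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Let $k=c-6\ge10$. Keep all points and lines, and keep each subplane independently with probability $q^{-4-9/k}$. The expected number of relevant pairs that are kept is $O(q^8)$. By Lemma~\ref{lem:baer}, such a pair retains $k$ subplanes as common neighbors with probability $O(q^{-9/k})^k=O(q^{-9})$. So for large $q$ there is an outcome in which no kept relevant pair does, and in which $\Theta(q^{4-9/k})$ subplanes are kept.

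The resulting induced subgraph has $\Theta(q^4)$ vertices. It is $c$-closed, since non-adjacent vertices have at most $6+(k-1)$ common neighbors. Each kept subplane forms a triangle with each of its $\Theta(q^3)$ incident point--line pairs. A clique containing such a triangle has one point and one line. It has at most $k$ subplanes, because the point and the subplane of the triangle form a relevant pair. Hence the clique contains at most $k$ of these triangles, and there are $\Omega(q^{7-9/k})$ maximal cliques. Bertrand's postulate and isolated vertices extend this to all $n$.
\end{proof}

\section{$(d+1)$-plexes}\label{sec:plex}

\head{Combinatorial bound} We use~\eqref{eq:fekete}. The lower bound in Theorem~\ref{thm:mu} comes from $K_{2d+2}$, which has $\binom{2d+2}{d+1}\ge2^{2d+2}/(2\sqrt{d+1})$ maximal $d$-bounded sets. Thus $\mu_d\ge2-\frac{\ln d}{2d}-O(1/d)$. The upper bound is proved in Appendix~\ref{app:mu}.

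\head{FPT bound} Let $G$ be co-$c$-closed. Say that $T\subseteq W$ \emph{generates} $W$ if $W$ can be obtained from $T$ by repeatedly adding a vertex of $R(e)$, where $e$ is an edge inside the current set.

\begin{lemma}\label{lem:generate}
If $W$ is $d$-bounded, $G[W]$ is connected, and $|W|>2d\ge2$, then $W$ is generated by a set of at most $2d-1$ vertices.
\end{lemma}

\begin{proof}
Let $T$ be an inclusion-minimal generating set. It contains an edge, since an edgeless set generates only itself. By minimality, no vertex of $T$ lies in $R(e)$ for an edge $e\subseteq T$. Hence non-adjacency is an equivalence relation on $T$, and $G[T]$ is complete multipartite with at least two parts. Each part has at least $|T|-d$ vertices. So $|T|\le2d$, with equality only if $G[T]=K_{d,d}$. In that case every vertex of $T$ has $d$ neighbors in $T$, and connectivity forces $W=T$. This contradicts $|W|>2d$.
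\end{proof}

\begin{proof}[Proof of the counting bound in Theorem~\ref{thm:plex}]
Let $S$ be a maximal $d$-bounded set, and let $F=G[S]$. If $F$ is edgeless, then $S$ is a maximal independent set. There are at most $n^2\mu_d^c$ of these, by Theorem~\ref{thm:fox} and Lemma~\ref{lem:basic}. Assume now that $F$ has an edge.

\emph{Case 1: $F$ has edges $e,f$ with $N_F[e]\cap N_F[f]=\emptyset$.} Put $Q=N_F[e]$. Then $f\subseteq R(e)$, $Q\subseteq R(f)$, and $|Q|\le2d$. So there are $O(n^2c^{2d+2})$ choices for $(e,f,Q)$. The set $S$ lies in $Q\cup R(e)$, so by~\eqref{eq:fekete} each choice accounts for at most $\mu_d^{c+2d}$ sets.

In the remaining cases, let $W$ be the set of non-isolated vertices of $F$, and fix an edge $e\subseteq W$. As Case 1 fails, every vertex of $W$ is within distance $3$ of $e$ in $F$. Hence $G[W]$ is connected and $|W|\le K:=8d^3$. Let $D=V\setminus N[W]$. Then $D\subseteq R(e)$ and $S\subseteq W\cup D$.

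\emph{Case 2: $D$ contains an edge $f$.} Then $W\subseteq R(f)$, so there are $O(n^2c^K)$ choices for $W$. Each determines $D$ and accounts for at most $\mu_d^{c+K}$ sets.

\emph{Case 3: $D$ is independent.} Then $W\cup D$ is $d$-bounded, so $S=W\cup D$ is determined by $W$. There are $O(n^{2d})$ sets $W$ with at most $2d$ vertices. By Lemma~\ref{lem:generate}, every larger $W$ arises from at most $2d-1$ vertices in at most $K$ steps, with $O(c)$ options at each step. This gives $O(n^{2d-1}c^K)$ sets. Finally, $n^{2d-1}c^K\le n^{2d}+c^{2dK}$, as one sees by comparing $n$ with $c^K$.
\end{proof}

\head{Enumeration} We go through the choices made in the proof. Maximal independent sets are supplied by Theorem~\ref{thm:fox}. In Cases 1 and 2 we must list the maximal $d$-bounded sets of a graph on $c+O(1)$ vertices. For fixed $d$ this can be done with polynomial delay~\cite{BCK}, and so in time $\mu_d^c\,\mathrm{poly}(c)$. In Case 3 we find $D$ in time $O(c)$ by scanning $R(e)$. Together with Example~\ref{ex:lower}, this completes the proof of Theorem~\ref{thm:plex}.

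\section{Sparse hereditary classes}\label{sec:general}

Fix a sparse class $\C$, and let $s$ be as in Lemma~\ref{lem:basic}. We first count the sets with a small vertex cover, and then we treat host graphs with $O(c)$ vertices.

\begin{lemma}\label{lem:cover}
For every $k$ there is an $a'$ such that a co-$c$-closed graph $G$ has $O(n^{a'}3^{c/3})$ maximal $\C$-sets $S$ for which $G[S]$ has a vertex cover of size at most $k$. They can be enumerated within the same bound.
\end{lemma}

\begin{proof}
Let $W$ be such a cover. The \emph{type} of a vertex $x\notin W$ is $N(x)\cap W$. For an independent set $J$ disjoint from $W$, whether $W\cup J$ is a $\C$-set depends only on $G[W]$ and on the vector that counts the vertices of each type in $J$. The admissible vectors are closed downwards. By Dickson's lemma, there are finitely many minimal inadmissible vectors. Let $\tau$ exceed all their entries, over all graphs on at most $k$ vertices. Increasing a coordinate that is already at least $\tau$ then preserves admissibility.

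Call a type \emph{frequent} if at least $\tau$ vertices of $S\setminus W$ have it. Let $A$ consist of $W$ and the vertices of $S\setminus W$ whose type is not frequent. Then $|A|\le k+2^k\tau$. Let $D$ be the set of vertices outside $A$ that have a frequent type and no neighbor in $A\setminus W$. The set $S\setminus A$ is independent and lies in $D$. It is a maximal independent set of $G[D]$, since otherwise $S$ could be enlarged. Given $A$, there are $O(1)$ choices for $W$ and the frequent types, and hence for $D$. Now apply Theorem~\ref{thm:fox} to $G[D]$.
\end{proof}

\begin{lemma}\label{lem:small}
Fix $K$ and $\eps>0$. A co-$c$-closed graph on $N\le Kc$ vertices has $O((\mu_\C+\eps)^c)$ maximal $\C$-sets, and they can be enumerated in time $O((2+\eps)^c)$.
\end{lemma}

\begin{proof}
Let $k$ be a large constant, and let $S$ be a maximal $\C$-set. If $G[S]$ has no matching with $k$ edges, then it has a vertex cover of size at most $2k$. Lemma~\ref{lem:cover} bounds the number of these sets by $3^{c/3}\mathrm{poly}(c)$, which suffices by Lemma~\ref{lem:basic}.

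Otherwise let $W$ be the vertex set of such a matching. At most $s\binom{2k}{s}$ vertices of $S$ have $s$ or more neighbors in $W$. So the degrees in $G[S]$ of the vertices of $W$ sum to at most $sN+O_k(1)$. Hence for some edge $e$ of the matching, the set $Q=N[e]\cap S$ has size at most $sKc/k+O_k(1)$.

There are $O_k(2^{\eta c})$ choices for $(e,Q)$, where $\eta\to0$ as $k\to\infty$. Since $S\subseteq Q\cup R(e)$, each choice accounts for at most $\M_\C(c+|Q|)$ sets. For large $k$ the total is $O((\mu_\C+\eps)^c)$. To enumerate, output the union of $Q$ with each subset of $R(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $S$ be a maximal $\C$-set. If $G[S]$ has no matching with $s$ edges, apply Lemma~\ref{lem:cover} with $k=2s$. Otherwise let $e_1,\dots,e_s$ be such a matching, and let $P=S\setminus\bigcup_jR(e_j)$. A vertex of $P$ outside the matching is adjacent to an endpoint of every $e_j$. There are $2^s$ ways to select these endpoints, and each selection has fewer than $s$ common neighbors in $S$. Hence $|P|\le2s+2^ss$.

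Thus $S$ lies in one of $n^{O(1)}$ sets $P\cup\bigcup_jR(e_j)$, each of size $O(c)$. Apply Lemma~\ref{lem:small} to each of them. The exponent of $n$ does not depend on $\eps$.
\end{proof}

\section{Bounded co-degeneracy and co-treewidth}\label{sec:exponents}

\head{FPT bound} For a graph $F$, write $R_F(e)=V(F)\setminus N_F[e]$. For $P\subseteq V(F)$, let $P^+$ be the union of $P$ and the sets $R_F(e)$ over all edges $e\subseteq P$. We call $P$ a \emph{seed} of $F$ if $V(F)=P^+\cup R_F(f)$ for some edge $f\subseteq P^+$.

\begin{lemma}\label{lem:twins}
Let $u$ be a vertex of $F$ with $N[u]\subseteq P$. Then every vertex outside $P^+$ is adjacent to all of $N(u)$. If these vertices also have degree at most $\deg(u)$, then $N(u)$ is a vertex cover of $F$ or $P$ is a seed.
\end{lemma}

\begin{proof}
Let $x\notin P^+$ and $v\in N(u)$. Since $x\notin N[u]$ and $x\notin R_F(uv)$, the vertex $x$ is adjacent to $v$. Under the degree assumption it follows that $N(x)=N(u)$. Suppose that some edge $f$ avoids $N(u)$. Each endpoint of $f$ has a neighbor outside $N(u)$, so $f\subseteq P^+$. Every vertex outside $P^+$ then lies in $R_F(f)$.
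\end{proof}

The next lemma sharpens two decompositions from~\cite{Behera}. The orientation argument in its second part is taken from there.

\begin{lemma}\label{lem:seed}
\begin{enumerate}
\item A $d$-degenerate graph has a vertex cover of size at most $d$ or a seed of size at most $2d+1$.
\item A graph of treewidth at most $t$ has a vertex cover of size at most $t$ or a seed of size at most $t+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the graph. We may assume that it has an edge.

(1) Let $X$ be the set of vertices of degree at most $d$. If $X$ contains an edge $e$, then $N[e]$ is a seed of size at most $2d$. Otherwise $F-X$ is non-empty, and it has a vertex $v$ with at most $d$ neighbors outside $X$. Since $\deg(v)>d$, the vertex $v$ has a neighbor in $X$. Let $u$ be such a neighbor of largest degree, and put $P=N[u]\cup(N(v)\setminus X)$. Then $|P|\le2d+1$. By Lemma~\ref{lem:twins}, a vertex outside $P^+$ is adjacent to $v$. It therefore lies in $N(v)\cap X$ and has degree at most $\deg(u)\le d$. The second part of Lemma~\ref{lem:twins} now applies.

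(2) Take a tree decomposition of width at most $t$ in which no bag is contained in an adjacent bag. For each tree edge, the intersection $Z$ of its two bags has at most $t$ vertices. It splits $F-Z$ into two sides with no edges between them. If one side contains an edge $e$ and the other contains an edge $f$, then $Z\cup e$ is a seed. Indeed, the side of $f$ lies in $R_F(e)$, and the side of $e$ lies in $R_F(f)$.

Otherwise orient each tree edge away from an edgeless side, and let $W$ be the bag of a sink. Every vertex outside $W$ lies in an edgeless side of a tree edge at the sink, so it has degree at most $t$ and all its neighbors are in $W$. If $V(F)=W$, then $F$ has a vertex cover of size at most $t$. If not, let $u\notin W$ have largest degree, and apply Lemma~\ref{lem:twins} with $P=W\cup\{u\}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:exponents}]
Let $(k,a)$ be $(d,2d+1)$ or $(t,t+2)$, according to the class. Note that $a\ge k+2\ge3$. Let $S$ be a maximal $\C$-set of a co-$c$-closed graph $G$, and apply Lemma~\ref{lem:seed} to $G[S]$.

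Suppose that $G[S]$ has a vertex cover $A$ of size at most $k$. The union of $A$ with any independent set is a $\C$-set. So $S=A\cup I$, where $I$ is any maximal independent set of $G$ containing $S\setminus A$. By Theorem~\ref{thm:fox}, there are $O(n^{k+2}3^{c/3})$ such sets, and they can be enumerated within this bound after preprocessing.

Suppose instead that $G[S]$ has a seed $P$ of size at most $a$. The set $P\cup\bigcup_{e\subseteq P}R(e)$ has size $O(c)$, so there are $O(c^2)$ choices for the edge $f$ inside it. Adding $R(f)$ gives a set of size $O(c)$ that contains $S$. We obtain $O(n^ac^2)$ such sets and apply Lemma~\ref{lem:small}, with $\eps/2$, to each.
\end{proof}

The following example completes the proof of Theorem~\ref{thm:exponents}.

\begin{example}
Let $G$ have vertices $x_1,\dots,x_m,y_1,\dots,y_m$ and edges $x_iy_j$ for $i\ne j$. Since $R(x_iy_j)=\{x_j,y_i\}$, the graph is co-$3$-closed. For disjoint index sets $I,J$ with $|I|=d+1$ and $|J|=d$, let
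\[
S_{I,J}=\{x_i,y_i:i\in I\}\cup\{y_j:j\in J\}.
\]
The vertices $y_i$ with $i\in I$ have degree $d$ in this set, and deleting them leaves $K_{d+1,d}$. So $S_{I,J}$ is $d$-degenerate. A $d$-degenerate superset contains no $K_{d+1,d+1}$. On each side it therefore has at most $d$ vertices with index outside $I$, so it has at most $4d+2$ vertices. Each maximal set thus contains $O(1)$ of the sets $S_{I,J}$, and there are $\Omega(m^{2d+1})$ maximal sets.

For treewidth, take $d=1$ and add $m$ universal vertices. The graph remains co-$3$-closed. Adding a universal vertex raises treewidth by exactly one, so $S_{I,J}$ together with any $t-1$ universal vertices has treewidth $t$. A superset of treewidth at most $t$ has no further universal vertex, and its other vertices induce a forest. It therefore has at most $t+5$ vertices. This gives $\Omega(m^{t+2})$ maximal sets.
\end{example}

\appendix
\section{Counting maximal subgraphs with degree at most $d$}\label{app:mu}

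We prove the upper bound in Theorem~\ref{thm:mu}. Let $d$ be large, let $N$ be large in terms of $d$, and let $G=(V,E)$ be any graph on $N$ vertices. Implied constants are absolute, and $o(\cdot)$ refers to $d\to\infty$. Set
\[
L=\ln d,\qquad h=\Bigl\lfloor\Bigl(1-\frac1L\Bigr)\frac N{2d}\Bigr\rfloor,\qquad r=\lceil d/L^3\rceil,\qquad b=\lceil L^3\rceil.
\]
We show that the number of maximal $d$-bounded sets is at most
\begin{equation}\label{eq:goal}
2^N\,d^{-h/2}\,L^{O(h)}.
\end{equation}
Taking $N$-th roots gives $\mu_d\le2\exp\bigl(-\frac L{4d}+O(\frac{\ln L}d)\bigr)$, as required. We will often use that $V$ has at most $(eN/2h)^{2h}\le d^{3h}$ subsets of size at most $2h$.

For a set $S$, let $x_i=1$ if $i\in S$ and $x_i=-1$ otherwise, and let $\sigma(v)=|N[v]\cap S|$. A vertex $v\in S$ is \emph{saturated} if $\sigma(v)=d+1$. A vertex $v\notin S$ is \emph{light} if $d+1\le\sigma(v)\le d+b$, and \emph{heavy} if $\sigma(v)>d+b$. If $S$ is a maximal $d$-bounded set, then
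\begin{equation}\label{eq:max}
\text{every vertex outside $S$ is light, heavy, or adjacent to a saturated vertex.}
\end{equation}

\head{Balanced sets} The \emph{test vectors} in $\mathbb R^V$ are the following, where $H,H_0,Z$ range over all sets of at most $2h$ vertices:
\begin{itemize}
\item the indicator vectors of $V$ and of $N[H]$;
\item the vector whose $i$-th entry is $|N[i]\cap H|$ for $i\notin N[H_0]\cup Z$, and is $0$ otherwise.
\end{itemize}
There are at most $d^{10h}$ test vectors. Call $S$ \emph{balanced} if every test vector $y$ satisfies
\[
|\langle y,x\rangle|\le5\|y\|_\infty\sqrt{NhL}.
\]
By Hoeffding's inequality, a uniformly random set violates this for a given $y$ with probability at most $2d^{-25h/2}$. So at most $2^Nd^{-h}$ sets are unbalanced, and we may ignore them.

\head{Hubs} Given $S$ and $C\subseteq V$, call $v$ \emph{$C$-new} if $|(N[v]\cap S)\setminus C|\ge r$. A set $Y\subseteq V$ is \emph{good} for $S$ if the following holds for every $H$ with $|H|\le h$: if at least $N/(10L)$ light vertices are $N[H]$-new, then one of them is in $Y$.

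A uniformly random set $Y$ of size $\lceil40hL^2\rceil$ fails to be good for a given $S$ with probability at most $d^{3h}e^{-4hL}\le\frac12$. We can therefore fix a set $Y$ of this size that is good for at least half of the balanced maximal $d$-bounded sets. Let $\mathcal F$ be the family of those sets. It suffices to bound $|\mathcal F|$ by~\eqref{eq:goal}.

A \emph{hub} of $S\in\mathcal F$ is a saturated vertex or a light vertex in $Y$. Every hub $v$ has $\sigma(v)\le d+b$. Choose hubs $v_1,v_2,\dots$ so that $v_j$ is $N[v_1,\dots,v_{j-1}]$-new. Stop when $h$ hubs have been chosen or no further choice is possible. Let $H=H(S)$ be the set of chosen hubs.

\begin{lemma}\label{lem:few}
At most $2^Nd^{-h}$ sets $S\in\mathcal F$ have $|H(S)|<h$.
\end{lemma}

\begin{proof}
Fix $H$ with $|H|<h$, put $C=N[H]$, and let $S\in\mathcal F$ have $H(S)=H$. Then
\[
|C\cap S|\le h(d+b)\le\frac N2-\frac N{2L}+o(N/L).
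\]
Since $S$ is balanced and $\sqrt{NhL}=o(N/L)$, the same estimate holds for $|C\setminus S|$, while $|V\setminus S|\ge N/2-o(N/L)$. So at least $N/(2L)-o(N/L)$ vertices lie outside $S\cup C$.

No hub is $C$-new. As $Y$ is good for $S$, fewer than $N/(10L)$ light vertices are $C$-new. By~\eqref{eq:max}, at least $N/(3L)$ vertices $i\notin S\cup C$ satisfy one of the following:
\begin{enumerate}
\item[(a)] some vertex $v$ that is not $C$-new is either a saturated neighbor of $i$, or is light and equal to $i$;
\item[(b)] $i$ is heavy.
\end{enumerate}

We now use the argument of~\cite{PPZ}. Order $V$ with $C$ first and the other vertices in uniformly random order. Build a set by scanning the vertices. Reject a vertex if adding it would destroy $d$-boundedness, and otherwise add it with probability $\frac12$. For a given order, the output is $S$ with probability $2^{-N+\phi}$, where $\phi$ is the number of vertices rejected on the run that produces $S$.

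In case (a), $i$ is rejected if it comes after the fewer than $r$ vertices of $(N[v]\cap S)\setminus C$. This has probability at least $1/r$. In case (b), fix $d+b+1$ neighbors of $i$ in $S$. At least $d+1$ of them precede $i$ with probability at least $(b+1)/(d+b+2)$, and then $i$ is rejected. Both probabilities are at least $L^3/(2d)$. Hence $\mathbb E\phi\ge NL^2/(6d)\ge hL^2/3$.

By Jensen's inequality, $S$ is output with probability at least $2^{-N+hL^2/3}$. The process depends only on $H$. Summing over $H$, the number of sets is at most $d^{3h}2^{N-hL^2/3}\le2^Nd^{-h}$.
\end{proof}

From now on we consider only sets $S\in\mathcal F$ with $|H(S)|=h$. The \emph{blocks}
\[
B_j=(N[v_j]\cap S)\setminus N[v_1,\dots,v_{j-1}]\qquad(1\le j\le h)
\]
are pairwise disjoint, and each has at least $r$ vertices.

\head{Limiting overlaps} Let $m=2L^5$. Include each vertex of $H$ in a set $H_0$ independently with probability $L^{-4}$. Let $Z_0$ be the set of vertices $i\notin N[H_0]$ with $|N[i]\cap H|>m$. A given vertex is in $Z_0$ with probability at most $e^{-m/L^4}=d^{-2}$. By Markov's inequality, we can fix $H_0$ so that $|H_0|\le3h/L^4$ and $|Z_0|\le3N/d^2\le h$. Put
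\[
U=V\setminus N[H_0],\qquad Z=Z_0\cup H.
\]
Then $|Z|\le2h$, and $|N[i]\cap H|\le m$ for all $i\in U\setminus Z$.

At most $|H_0|(d+b)+2h\le4hd/L^4$ vertices of $S$ lie outside $U\setminus Z$. Let $B_j'=B_j\cap(U\setminus Z)$, and let $J$ be the set of indices $j$ with $|B_j'|\ge r/2$. Each block with index outside $J$ has lost more than $r/2$ vertices, so
\begin{equation}\label{eq:J}
|J|\ge h-\frac{8hd}{L^4r}\ge\Bigl(1-\frac8L\Bigr)h.
\end{equation}

The \emph{label} of $S$ consists of $H_0$, the set of light vertices in $H$, the values of $\sigma$ on those vertices, and $S\cap N[H_0]$. There are $e^{O(h)}$ possibilities for $H_0$. The light vertices of $H$ lie in $Y$, so there are at most $(e|Y|/h)^hb^h=L^{O(h)}$ possibilities for them and their values. Given $H_0$, there are $2^{N-|U|}$ possibilities for $S\cap N[H_0]$. Thus~\eqref{eq:goal} follows from Lemma~\ref{lem:few} and the next lemma.

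\begin{lemma}\label{lem:many}
At most $2^{|U|}d^{-h/2}L^{O(h)}$ sets have any given label.
\end{lemma}

\begin{proof}
Let $\mathcal F'$ be the family of sets with this label. They all have the same $U$, and they agree outside $U$. Give the vertices $i\in U$ independent weights $w_i$ with density $\frac14$ on $[-2,1]\cup[N^3,N^3+1]$. The weight of a set is the total weight of its vertices in $U$. Almost surely, exactly one member of $\mathcal F'$ has maximum weight. So it suffices to show that each $S\in\mathcal F'$ has maximum weight with probability at least $2^{-|U|}d^{h/2}L^{-O(h)}$.

Fix $S$, together with its hubs, its blocks, and its sets $Z$ and $J$. Let $\delta=1/(m\sqrt{dL})$. For $\lambda\in\mathbb R^J$ and $i\in U$, define
\[
\theta_i(\lambda)=\sum_{j\in J:\ i\in N[v_j]}\lambda_j.
\]
If $\lambda\in[0,\delta]^J$, then $0\le\theta_i\le N$ for all $i$, and $\theta_i\le\delta m\le1$ for $i\in U\setminus Z$. Consider two events.
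\begin{enumerate}
\item[(A)] For all $i\in U\cap Z$, we have $w_i\ge N^3$ if $i\in S$, and $w_i<0$ if $i\notin S$.
\item[(B)] There is a $\lambda\in[0,\delta]^J$ with $x_i(w_i-\theta_i(\lambda))\ge0$ for all $i\in U\setminus Z$.
\end{enumerate}

\begin{claim}\label{cl:dual}
If (A) and (B) hold, then $S$ has maximum weight in $\mathcal F'$.
\end{claim}

Let $S'\in\mathcal F'$. Since $S\triangle S'\subseteq U$, the weight of $S$ minus the weight of $S'$ equals
\[
\sum_{i\in S\triangle S'}x_i(w_i-\theta_i)\;+\;\sum_{j\in J}\lambda_j\bigl(|N[v_j]\cap S|-|N[v_j]\cap S'|\bigr).
\]
Every term of the first sum is non-negative. In the second sum, the term of a light hub is zero, because $S$ and $S'$ have the same label. The term of a saturated hub that belongs to $S'$ is non-negative, because $S'$ is $d$-bounded. Finally, suppose that a saturated hub $v_j$ does not belong to $S'$. Then $v_j\in S\triangle S'$ and $v_j\in U\cap Z$, so the first sum is at least $N^3-N$. The second sum is always at least $-N^2$. This proves Claim~\ref{cl:dual}.

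\begin{claim}\label{cl:prob}
Event (B) has probability at least $2^{-|U\setminus Z|}(r\delta)^{|J|}e^{-O(h)}$.
\end{claim}

Choose a \emph{pivot} $u_j\in B_j'$ for each $j\in J$. The vertex $u_j$ lies in $N[v_j]$ but not in $N[v_k]$ for any $k<j$. So the linear map $\lambda\mapsto(\theta_{u_j}(\lambda))_{j\in J}$ is triangular with ones on the diagonal. Let $\lambda$ be the unique solution of the equations $\theta_{u_j}(\lambda)=w_{u_j}$. Let $E_u$ be the event that $\lambda\in[0,\delta]^J$ and that $x_i(w_i-\theta_i(\lambda))>0$ for every non-pivot $i\in U\setminus Z$. This event implies (B).

The events $E_u$ for different choices of pivots are disjoint. Indeed, on $E_u$ the function
\[
i\longmapsto w_i-\sum_{k\in J:\ k>j,\ i\in N[v_k]}\lambda_k
\]
attains its minimum over $B_j'$ only at $u_j$, and that minimum is $\lambda_j$. By downward induction on $j$, the weights determine all $u_j$ and $\lambda_j$. There are at least $(r/2)^{|J|}$ choices of pivots.

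It remains to estimate $\Pr[E_u]$. For $\theta\in[0,1]$ we have $\Pr[x_i(w_i-\theta)>0]=\frac12(1-x_i\theta/2)$. The density of a pivot's weight at $\theta$ is $\frac14$, which is at least half of this expression, since pivots lie in $S$. Changing variables from the pivot weights to $\lambda$, with Jacobian $1$, gives
\[
\Pr[E_u]\ge2^{-|J|}\,2^{-|U\setminus Z|}\int_{[0,\delta]^J}\prod_{i\in U\setminus Z}\Bigl(1-\frac{x_i\theta_i(\lambda)}2\Bigr)\,\mathrm d\lambda.
\]
Let $y$ be the test vector of the second kind given by the sets $\{v_j:j\in J\}$, $H_0$, and $Z$. Then $\|y\|_\infty\le m$. For $i\in U\setminus Z$, the mean of $\theta_i$ over $[0,\delta]^J$ is $\delta y_i/2$. We use $\ln(1+z)\ge z-z^2$ for $|z|\le\frac12$, then Jensen's inequality, and then the balance of $S$. The integral is at least
\[
\delta^{|J|}\exp\Bigl(-\frac\delta4\langle y,x\rangle-N\delta^2m^2\Bigr)\ge\delta^{|J|}\exp\Bigl(-\frac54\sqrt{\frac{Nh}d}-\frac N{dL}\Bigr)=\delta^{|J|}e^{-O(h)}.
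\]
Summing over the choices of pivots proves Claim~\ref{cl:prob}.

Event (A) is independent of (B), and it has probability at least $4^{-|U\cap Z|}\ge2^{-|U\cap Z|}4^{-h}$. Also $r\delta\ge\sqrt d/L^9$, so~\eqref{eq:J} gives $(r\delta)^{|J|}\ge d^{h/2}L^{-O(h)}$. By the two claims, $S$ has maximum weight with probability at least $2^{-|U|}d^{h/2}L^{-O(h)}$. This proves the lemma, and with it Theorem~\ref{thm:mu}.
\end{proof}

\end{document}
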